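\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\RR{\mathbb{R}}
\def\GG{\mathbb{G}}
\def\dd{{\rm d}}
\def\eps{\varepsilon}

\begin{document}
\title{Iterated Volatility Estimation and Maximal Accuracy of Nonlinear Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary diffusion on a compact manifold is observed through a function $h$ in white noise of small intensity $\eps$. The problem is to decide when the error of the optimal filter tends to zero, and how fast. For analytic elliptic systems a necessary and sufficient condition is given in terms of the coefficients. Under this condition the error has exact order $\eps^{2^{-k}}$ in probability, where the integer $k$ is found by differentiating the coefficients. The construction rests on an estimator of quadratic variation which can be applied to its own output. It is also shown that in any dimension almost every scalar function $h$ determines the hidden state, provided that the noise in the state equation vanishes nowhere. This is an embedding theorem of Takens type for diffusions. Finally, the value of $k$ is calculated for almost every elliptic system.
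\end{abstract}

\section{Introduction}

A basic question about a partially observed system is whether a better sensor can remove all uncertainty about the hidden state. Let $Y_t$ be a stationary Markov process and let the observations be
\[
\dd X_t=h(Y_t)\,\dd t+\eps\,\dd W_t,\qquad t\le 0 .
\]
The filter is said to achieve \emph{maximal accuracy} if the error of estimation of $Y_0$ tends to zero with $\eps$. The question is of interest when $h$ is not injective, in particular when the number $p$ of its components is less than the dimension $d$ of the state.

For linear Gaussian systems the answer was found by Kwakernaak and Sivan \cite{KS72}. If the noise in the state equation is nondegenerate, their condition requires $p\ge d$. Van Handel \cite{vH09} characterized maximal accuracy for general signals by measurability properties, and obtained explicit necessary and sufficient conditions for finite Markov chains. For nonlinear diffusions, particular classes have been treated, see \cite{Pic86}, \cite{ZD88}, \cite{FP89}, \cite{Pic91}. Closest to the present work is Picard \cite{Pic93}, who estimated $h(Y_t)$ together with its quadratic variation and applied this to filtering with non-injective $h$ under a detectability assumption. The role of quadratic variation as an additional observation is also discussed in \cite{JL97}. To our knowledge, neither a necessary and sufficient condition on the coefficients nor the list of possible rates was known for nonlinear diffusions.

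A related question arises in dynamical systems. By the theorem of Takens \cite{Tak81} (see also \cite{SYC91}), the state of a generic deterministic system can be recovered from a generic scalar output, by means of $2d+1$ coordinates whose calculation needs no model. In the extension to stochastic forcing \cite{SBDH03}, the reconstruction map depends on the realization of the noise, which the observer does not know.

We solve the first problem for analytic elliptic diffusions on compact manifolds. For the second, we prove an embedding theorem for diffusions in which the noise is not used. The starting point is the work of Kutoyants \cite{Kut20} on parameter estimation in a linear system. He notes that for $\eps=0$ the quadratic variation of the derivative of $X$ is known without error. He estimates it for $\eps>0$ by a slow differentiation, and improves the resulting preliminary estimator by an integral of the form ``derivative of the filter times innovation''. We apply an integral of this form to the quadratic variation itself. The result is again an observation of a function of $Y_t$ in small noise, now of intensity $\sqrt\eps$, so the procedure can be repeated.

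Let us describe the results in more detail. Write $\dd\langle f(Y),\tilde f(Y)\rangle_t=\Gamma(f,\tilde f)(Y_t)\,\dd t$. Put $F_1=h$, and let $F_{j+1}$ consist of $h$ and of the functions $\Gamma(f,\tilde f)$, where $f,\tilde f$ are components of $F_j$. The \emph{depth} $k$ is the first $j$ for which $F_j$ has rank $d$ at some point. In the elliptic case $\Gamma$ defines a Riemannian metric. Theorem \ref{T1} states that an analytic elliptic system has maximal accuracy if and only if
\begin{itemize}
\item the depth is finite,
\item no local reflection preserves the metric and $h$,
\item no local map other than the identity preserves the metric, $h$ and the drift.
\end{itemize}
The error is then of exact order $\eps^{2^{-k}}$. Theorem \ref{T2} is the embedding theorem. It shows that, in contrast to the linear case, one scalar observation is almost always enough. Theorem \ref{T3} gives the rate for almost every elliptic system and shows that no elliptic system has a better one. For $p=1$ this rate is
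\[
\begin{array}{c|cccccc}
d&1&2&3,\,4&5,\dots,11&12,\dots,67&68,\dots,2279\\ \hline
\text{error}&\eps^{1/2}&\eps^{1/4}&\eps^{1/8}&\eps^{1/16}&\eps^{1/32}&\eps^{1/64}
\end{array}
\]
and for large $d$ the exponent is of order $1/\ln d$. The halving of the exponent at the first steps is familiar from the estimation of volatility under noise and of the volatility of volatility \cite{GJ01}, \cite{Hof02}, \cite{MSH10}, \cite{Vet15}.

\section{Model of observations}

Let $M\subset\RR^q$ be a compact connected smooth manifold of dimension $d\ge1$ without boundary. Consider the system
\begin{align}
\dd Y_t&=A_0(Y_t)\,\dd t+\sum_{i=1}^m A_i(Y_t)\circ\dd V^i_t,\label{state}\\
\dd X_t&=h(Y_t)\,\dd t+\eps\,\dd W_t,\qquad t\le0,\quad \eps\in(0,1].\label{obs}
\end{align}
The vector fields $A_i$ and the function $h:M\to\RR^p$ are smooth. The hidden process $Y$ is a stationary solution with marginal law $\mu$. The Wiener process $W$ is independent of $(Y,V)$, and we put $U=(V,W)$. Introduce
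\[
L=A_0+\frac12\sum_{i=1}^m A_i^2,\qquad \Gamma(f,\tilde f)=\sum_{i=1}^m A_if\,A_i\tilde f .
\]
By It\^o's formula, $\dd f(Y_t)=Lf(Y_t)\,\dd t+Af(Y_t)\cdot\dd U_t$, where $Af=(A_1f,\dots,A_mf,0,\dots,0)$.

The system is \emph{elliptic} if $\Gamma$ is positive definite on every cotangent space. Then $\Gamma(f,\tilde f)=\langle\nabla f,\nabla\tilde f\rangle$ for a Riemannian metric, and $L=\frac12\Delta+b$ for a vector field $b$, called the drift. Every smooth metric and drift arise in this way. An elliptic diffusion on a compact connected manifold has a unique invariant law, this law has a positive density, and the stationary process is mixing. An elliptic system is \emph{analytic} if $M$, the metric, $b$ and $h$ are real analytic.

An estimator $\hat Y_\eps$ is a measurable function of the increments of $X$ on $(-\infty,0]$ with values in $M$. The system has \emph{maximal accuracy} if $\hat Y_\eps\to Y_0$ in probability for some estimators. Since $M$ is compact, this is equivalent to $\Ex|Y_0-\Ex(Y_0|X)|^2\to0$. We say that $\delta_\eps$ is the \emph{exact rate} if
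\begin{align}
&\lim_{C\to\infty}\limsup_{\eps\to0}\Pb\big(|Y^\star_\eps-Y_0|>C\delta_\eps\big)=0\quad\text{for some estimators }Y^\star_\eps,\label{up}\\
&\lim_{c\to0}\limsup_{\eps\to0}\ \sup_{\hat Y_\eps}\Pb\big(|\hat Y_\eps-Y_0|\le c\,\delta_\eps\big)=0.\label{low}
\end{align}
Constants denoted by $C$ do not depend on $\eps$ and may change from line to line. A prime denotes the derivative in time. We use throughout the scales
\[
\eps_j=\eps^{2^{1-j}},\qquad\text{so that}\qquad \eps_1=\eps,\quad \eps_{j+1}=\sqrt{\eps_j}.
\]

\section{Limit model}

For $\eps=0$ we observe the path $h(Y_t)$, $t\le0$. Let $\mathscr H$ be the completed $\sigma$-algebra that it generates. The next lemma is known \cite{vH09}, and we include its short proof.

\begin{lemma}\label{L1}
The system has maximal accuracy if and only if $Y_0$ is $\mathscr H$-measurable.
\end{lemma}
\begin{proof}
The process $X$ is a function of $h(Y)$ and of the independent process $W$. Hence $\Ex|Y_0-\Ex(Y_0|X)|^2\ge\Ex|Y_0-\Ex(Y_0|\mathscr H)|^2$, which gives necessity. Conversely, an $\mathscr H$-measurable $Y_0$ can be approximated in mean square by bounded continuous functions of finitely many integrals $\int_t^0h(Y_s)\,\dd s$. These integrals are the limits of $X_0-X_t$ as $\eps\to0$.
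\end{proof}

Define increasing sets of words by
\[
T_0=\emptyset,\qquad T_1=\{1,\dots,p\},\qquad T_{j+1}=T_1\cup\{[\lambda,\nu]:\lambda,\nu\in T_j\},
\]
where $[\lambda,\nu]=[\nu,\lambda]$. Their cardinalities satisfy
\begin{equation}\label{nj}
n_1=p,\qquad n_{j+1}=p+\tfrac12n_j(n_j+1).
\end{equation}
Starting from the components $h_1,\dots,h_p$ of $h$, put
\[
h_{[\lambda,\nu]}=\Gamma(h_\lambda,h_\nu),\qquad F_j=(h_\lambda)_{\lambda\in T_j}:M\to\RR^{n_j}.
\]
Since $\dd\langle h_\lambda(Y),h_\nu(Y)\rangle_t=h_{[\lambda,\nu]}(Y_t)\,\dd t$, induction shows that the path of $h(Y)$ on any interval determines the path of every $F_j(Y)$ on that interval. In particular, $F_j(Y_t)$ is $\mathscr H$-measurable for all $t\le0$.

For the rest of this section let the system be elliptic and analytic. Let $r_j$ be the maximal rank of $F_j$. By analyticity it is attained on an open set of full measure. The \emph{depth} is
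\[
k=\min\{j:r_j=d\},\qquad \min\emptyset=\infty .
\]
A \emph{symmetry at $x$} is the germ at $x$ of an isometry $\varphi$ between open subsets of $M$ such that $h\circ\varphi=h$. We do not require $\varphi(x)=x$. A symmetry is \emph{trivial} if it is a germ of the identity. It is a \emph{reflection} if $\varphi(x)=x$ and $\dd\varphi_x$ is the orthogonal reflection in a hyperplane. Isometries preserve $\Gamma$, so every symmetry satisfies $F_j\circ\varphi=F_j$ for all $j$.

Let $\GG$ be the set of all symmetries. For a symmetry $\varphi$ at $x$ put $\pi_1(\varphi)=x$ and $\pi_2(\varphi)=\varphi(x)$. Fix $r>0$ smaller than the injectivity radius, and denote open geodesic balls by $B(x,r)$.

\begin{lemma}\label{L2}
Every symmetry at $x$ extends to an isometry of $B(x,r)$ onto $B(\varphi(x),r)$ which preserves $h$. If $k<\infty$, then the following also holds.
\begin{enumerate}
\item $\GG$ is a compact analytic manifold, and $\pi_1,\pi_2$ are finite analytic coverings of $M$ on each of its components. They induce the same metric on $\GG$, and $h\circ\pi_1=h\circ\pi_2$.
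\item For almost every $x$, each $y$ with $F_{k+1}(y)=F_{k+1}(x)$ equals $\varphi(x)$ for some symmetry $\varphi$ at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $x$ we have
\begin{equation}\label{exp}
\varphi=\exp_{\varphi(x)}\circ\,\dd\varphi_x\circ\exp_x^{-1}.
\end{equation}
The right-hand side is an analytic diffeomorphism of $B(x,r)$ onto $B(\varphi(x),r)$. It preserves the metric and $h$ near $x$, and therefore on the whole ball.

1. Every symmetry at a point of a ball of radius $r/2$ thus extends uniquely to that ball. Hence, with the usual topology on germs, $\pi_1$ is a covering.

To see that it is finite, take $x$ where $F_k$ has rank $d$, and suppose that there are distinct symmetries $\varphi_1,\varphi_2,\dots$ at $x$. By compactness we may assume that $\varphi_n(x)$ and $(\dd\varphi_n)_x$ converge. By \eqref{exp}, the maps $\varphi_n$ then converge smoothly near $x$ to a symmetry $\varphi$. Since $F_k\circ\varphi=F_k$, the map $F_k$ has rank $d$ at $\varphi(x)$ and is injective near this point. The identity $F_k\circ\varphi_n=F_k\circ\varphi$ now gives $\varphi_n=\varphi$ near $x$ for large $n$, a contradiction.

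As $M$ is connected, the covering has finitely many sheets and $\GG$ is compact. Near an element $\varphi\in\GG$ we have $\pi_2=\varphi\circ\pi_1$, which gives the remaining assertions.

2. Let $E$ be the set of pairs $(x,y)$ such that $F_k$ has rank $d$ at $x$ and $F_{k+1}(x)=F_{k+1}(y)$. For such a pair choose $d$ components $z=(z_1,\dots,z_d)$ of $F_k$ which form a chart near $x$. The entries of the Gram matrix $(\Gamma(z_i,z_l))$ are components of $F_{k+1}$. So this matrix is nonsingular at $y$ too, and $z$ is a chart near $y$.

Take neighbourhoods $N\ni x$ and $\tilde N\ni y$ which $z$ maps diffeomorphically onto the same ball, and put $\varphi=(z|_{\tilde N})^{-1}\circ z|_N$. The set $E\cap(N\times\tilde N)$ lies in the graph of $\varphi$. If $F_{k+1}\circ\varphi=F_{k+1}$ on $N$, then $\varphi$ preserves $h$ and the Gram matrix, so its germs are symmetries. Otherwise, by analyticity, this equality holds only on a null subset of $N$. Countably many sets $N\times\tilde N$ cover $E$, and it remains to discard the corresponding null sets.
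\end{proof}

\section{Nonparametric estimation}

Here the system is any smooth system \eqref{state}, \eqref{obs}. We estimate $F_j(Y_t)$ without using $M$, $L$ or $h$.

Fix $w\in C_c^\infty(0,1)$ with $\int w=1$, and put $w_\ell(s)=\ell^{-1}w(s/\ell)$. For a continuous process $R$ define the moving average
\begin{equation}\label{ma}
m_t=\int_{t-\ell}^tw_\ell(t-s)\,\dd R_s=\int_{t-\ell}^tw_\ell'(t-s)R_s\,\dd s .
\end{equation}
It is nonanticipating and smooth in $t$. Given two processes $R,\tilde R$ with moving averages $m,\tilde m$, define a third process $Q=Q_\ell(R,\tilde R)$ by
\begin{equation}\label{Q}
\dd Q_t=m_t'\big[\dd\tilde R_t-\tilde m_t\,\dd t\big]+\tilde m_t'\big[\dd R_t-m_t\,\dd t\big].
\end{equation}
The integrands are smooth, so $Q$ is defined path by path. This statistic has the form of the score integral in \cite{Kut20}, with the derivative taken in time instead of in the parameter. It is also a continuous-time relative of the realized kernels of \cite{BHLS08}.

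Start from the components $X^1,\dots,X^p$ of the observations and put
\[
X^{[\lambda,\nu]}=Q_{\eps_j}(X^\lambda,X^\nu),
\]
where $j$ is the least index with $\lambda,\nu\in T_j$. Let $\hat F_j(t)$ be the vector of moving averages \eqref{ma} of $X^\lambda$, $\lambda\in T_j$, with $\ell=\eps_j$. It depends only on the observations on $[t-j\eps_j,t]$.

\begin{proposition}\label{P1}
For all $j\ge1$ and $n\ge1$ there is a constant $C$ such that
\[
\sup_{t\le0}\big(\Ex|\hat F_j(t)-F_j(Y_t)|^n\big)^{1/n}\le C\eps^{2^{-j}}.
\]
\end{proposition}
\begin{proof}
In this proof $O(\cdot)$ denotes a bound in every space $L^n(\Pb)$, uniform in $t$ and $\eps$. Let $\ell=\ell(\eps)\in(0,1]$. Call $R$ an \emph{$\ell$-record} of a smooth function $f$ if
\begin{equation}\label{rec}
\dd R_t=f(Y_t)\,\dd t+\dd N_t,\qquad \dd N_t=\ell\,(\alpha_t\,\dd t+\beta_t\cdot\dd U_t)+\ell^2\,\dd\rho_t,
\end{equation}
where $\alpha,\beta$ are progressively measurable, $\rho$ is a continuous semimartingale, and $\alpha_t,\beta_t,\rho_t=O(1)$. An $\ell$-record remains a record if $\ell$ is increased. Clearly $X^i$ is an $\eps$-record of $h_i$.

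Let $R$ be an $\ell$-record of $f$. For $i=0,1,2$ we have
\begin{align*}
m_t^{(i)}-\mathbf 1_{\{i=0\}}f(Y_t)
&=\int_{t-\ell}^t w_\ell^{(i)}(t-s)\,[f(Y_s)-f(Y_t)]\,\dd s+\ell\int_{t-\ell}^t w_\ell^{(i)}(t-s)\,\beta_s\cdot\dd U_s\\
&\quad+\ell\int_{t-\ell}^t w_\ell^{(i)}(t-s)\,\alpha_s\,\dd s+\ell^2\int_{t-\ell}^t w_\ell^{(i+1)}(t-s)\,\rho_s\,\dd s .
\end{align*}
Here $|w_\ell^{(i)}|\le C\ell^{-1-i}$ and $f(Y_s)-f(Y_t)=O(\ell^{1/2})$. By the Minkowski and Burkholder--Davis--Gundy inequalities, the first two terms are $O(\ell^{1/2-i})$ and the last two are $O(\ell^{1-i})$. With $e_t=f(Y_t)-m_t$ this gives
\begin{equation}\label{m}
e_t=O(\ell^{1/2}),\qquad m_t'=O(\ell^{-1/2}),\qquad m_t''=O(\ell^{-3/2}).
\end{equation}

Let also $\tilde R$ be an $\ell$-record of $\tilde f$. We show that $Q=Q_\ell(R,\tilde R)$ is a $\sqrt\ell$-record of $\Gamma(f,\tilde f)$. By \eqref{Q} and It\^o's formula,
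\begin{align*}
\dd Q&=(m'\tilde e+\tilde m'e)\,\dd t+m'\,\dd\tilde N+\tilde m'\,\dd N,\\
\dd(e\tilde e)&=e\,\dd\tilde f(Y)+\tilde e\,\dd f(Y)-(m'\tilde e+\tilde m'e)\,\dd t+\Gamma(f,\tilde f)(Y)\,\dd t .
\end{align*}
Add these equations and use $m'\,\dd\tilde\rho=\dd(m'\tilde\rho)-m''\tilde\rho\,\dd t$ and the symmetric identity. We obtain
\[
\dd Q=\Gamma(f,\tilde f)(Y)\,\dd t+\sqrt\ell\,(\alpha^Q\,\dd t+\beta^Q\cdot\dd U)+\ell\,\dd\rho^Q,
\]
where
\begin{align*}
\sqrt\ell\,\alpha^Q&=e\,L\tilde f(Y)+\tilde e\,Lf(Y)+\ell\,(m'\tilde\alpha+\tilde m'\alpha)-\ell^2(m''\tilde\rho+\tilde m''\rho),\\
\sqrt\ell\,\beta^Q&=e\,A\tilde f(Y)+\tilde e\,Af(Y)+\ell\,(m'\tilde\beta+\tilde m'\beta),\\
\ell\,\rho^Q&=-e\tilde e+\ell^2(m'\tilde\rho+\tilde m'\rho).
\end{align*}
By \eqref{m} and H\"older's inequality, $\alpha^Q,\beta^Q,\rho^Q=O(1)$, as required.

By induction, $X^\lambda$ is an $\eps_j$-record of $h_\lambda$ for every $\lambda\in T_j$. The first bound in \eqref{m} with $\ell=\eps_j$ completes the proof.
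\end{proof}

The statistic $\hat F_k$ can be used to improve any consistent preliminary estimator, however slowly it converges.

\begin{proposition}\label{P2}
Let the system have maximal accuracy, and let $F_k$ have rank $d$ at $\mu$-almost every point, for some $k$. Then \eqref{up} holds with $\delta_\eps=\eps^{2^{-k}}$.
\end{proposition}
\begin{proof}
Take a consistent estimator $\bar Y_\eps$ and numbers $a_\eps\to0$ such that $\Pb(|\bar Y_\eps-Y_0|\le a_\eps)\to1$. Let $Y^\star_\eps$ be a measurable minimizer of $|F_k(y)-\hat F_k(0)|$ over $\{y\in M:|y-\bar Y_\eps|\le a_\eps\}$. Let $s(x)$ be the minimum of $|\dd F_k(x)v|$ over unit tangent vectors $v$. On the event $|\bar Y_\eps-Y_0|\le a_\eps$ we have $|Y^\star_\eps-Y_0|\le2a_\eps$, and Taylor's formula gives
\[
\big(s(Y_0)-Ca_\eps\big)|Y^\star_\eps-Y_0|\le|F_k(Y^\star_\eps)-F_k(Y_0)|\le2|\hat F_k(0)-F_k(Y_0)|.
\]
Since $s(Y_0)>0$ a.s., the claim follows from Proposition \ref{P1}.
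\end{proof}

\section{Lower bound}

We now show that the loss of a square root at each step cannot be avoided, even if the model is known. As in the bound of Bobrovsky and Zakai \cite{BZ76}, the hidden path is shifted while the observations are kept fixed. The shift is a coupling by change of measure (cf.\ \cite{ATW06}), with a separate time scale for each $F_j$.

For $k\ge2$ let $O_k$ be the open set of points near which $F_1,\dots,F_{k-1}$ have constant ranks, all less than $d$. Put $O_1=M$.

\begin{proposition}\label{P3}
Let the system be smooth and elliptic.
\begin{enumerate}
\item For every $k\ge1$,
\[
\lim_{c\to0}\limsup_{\eps\to0}\ \sup_{\hat Y_\eps}\Pb\big(Y_0\in O_k,\ |\hat Y_\eps-Y_0|\le c\,\eps^{2^{-k}}\big)=0 .
\]
\item If for some $j$ the maps $F_j$ and $F_{j+1}$ have the same constant rank, less than $d$, on a nonempty open set, then the system does not have maximal accuracy.
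\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Coordinates.} Near a point of $O_k$ choose a maximal family $z^1$ of components of $F_1$ with independent differentials. Extend it to such a family $(z^1,z^2)$ for $F_2$, and continue up to $F_{k-1}$. Complete the result to a chart $z=(z^1,\dots,z^k)$ whose image is a cube. Some blocks may be empty, but $z^k$ is not. For $j<k$ the map $F_j$ depends only on $z^1,\dots,z^j$, because its rank is constant. In particular $h=\bar h(z^1)$.

Let $\sigma(z)$ be the lower triangular Cholesky factor of the diffusion matrix $\Gamma(z,z)$, and let $\sigma^j$ be its rows belonging to the block $z^j$. These rows are determined by the functions $\Gamma(f,\tilde f)$ with $f,\tilde f$ in the first $j$ blocks. For $j<k$ such functions are components of $F_{j+1}$. Hence
\begin{equation}\label{tri}
\sigma^j\ \text{depends only on}\ z^1,\dots,z^{j+1},\qquad j<k .
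\end{equation}
Fix a smaller concentric open cube $J$, and extend all coefficients from $\bar J$ to $\RR^d$ by truncating each coordinate separately. The extended coefficients are bounded and Lipschitz, $\sigma^{-1}$ is bounded, and \eqref{tri} still holds. Until it leaves $J$, the process $z(Y)$ has the same law as the solution $\zeta$ in the system
\begin{equation}\label{loc}
\dd\zeta_t=\bar b(\zeta_t)\,\dd t+\sigma(\zeta_t)\,\dd V_t,\qquad \dd X_t=\bar h(\zeta^1_t)\,\dd t+\eps\,\dd W_t,
\end{equation}
where $\bar b=Lz$ on $J$ and $V$ is now $d$-dimensional.

Put $\delta=\eps^{2^{-k}}$, so that $\delta^2=\eps_k$. Consider \eqref{loc} on $[0,\delta^2]$ with a deterministic initial value. We prove that for small $\delta$, for $c\le1/16$ and for any function $\hat\zeta$ of $X$,
\begin{equation}\label{claim}
P:=\Pb\big(|\hat\zeta-\zeta_{\delta^2}|\le c\delta\big)\le C\big(c^{1/2}+\delta^2c^{-5/2}\big),
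\end{equation}
where $C$ depends only on the coefficients.

\emph{Coupling.} Let $e$ be a unit vector in the block $z^k$ and let $\eta\in[0,1]$. Define $D=D(\eta)$ by $D_0=0$ and
\begin{align*}
\dd D^j_t&=-\eps_j^{-1}D_t^j\,\dd t+[\sigma^j(\zeta_t+D_t)-\sigma^j(\zeta_t)]\,\dd V_t,\qquad j<k,\\
\dd D^k_t&=\eta\,\delta^{-1}e\,\dd t+[\sigma^k(\zeta_t+D_t)-\sigma^k(\zeta_t)]\,\dd V_t .
\end{align*}
The numbers $S_j=\sup_{t\le\delta^2}\sum_{i\le j}\Ex|D_t^i|^2$ are finite. For $j<k$,
\[
D^j_t=\int_0^t\exp\Big(-\frac{t-s}{\eps_j}\Big)[\sigma^j(\zeta_s+D_s)-\sigma^j(\zeta_s)]\,\dd V_s .
\]
From \eqref{tri} and $\eps_1\le\dots\le\eps_k=\delta^2$ we get
\[
S_j\le C\eps_jS_{j+1}\quad(j<k),\qquad S_k\le2\eta^2\delta^2+C\delta^2S_k .
\]
For small $\delta$ the last inequality gives $S_k\le4\eta^2\delta^2$. Since $\eps_{j+1}^2=\eps_j$, downward induction yields
\begin{equation}\label{S}
S_j\le C\eta^2\eps_j^2\,\delta^{-2}\quad(j\le k),\qquad \Ex|D_{\delta^2}-\eta\delta e|^2\le C\delta^4 .
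\end{equation}

Put $\zeta(\eta)=\zeta+D$. The pair $(\zeta(\eta),X)$, with the same $X$, solves \eqref{loc} with the driving processes $V+\int u\,\dd t$ and $W+\int v\,\dd t$, where
\begin{align*}
u&=\sigma(\zeta+D)^{-1}\Big[\bar b(\zeta)-\bar b(\zeta+D)+\Big(-\frac{D^1}{\eps_1},\dots,-\frac{D^{k-1}}{\eps_{k-1}},\frac{\eta e}{\delta}\Big)\Big],\\
v&=\eps^{-1}\big[\bar h(\zeta^1)-\bar h(\zeta^1+D^1)\big].
\end{align*}
By \eqref{S},
\[
\Ex\int_0^{\delta^2}\big(|u_t|^2+|v_t|^2\big)\dd t\le C\delta^2\Big(S_k+\sum_{j<k}\frac{S_j}{\eps_j^2}+\frac{\eta^2}{\delta^2}+\frac{S_1}{\eps^2}\Big)\le C\eta^2 .
\]
The law of a Wiener process with an added adapted drift has relative entropy, with respect to Wiener measure, at most half the expected integral of the squared drift \cite[Proposition 1]{Leh13}. By Pinsker's inequality, the two pairs of driving processes are therefore within $C\eta$ in total variation. The system \eqref{loc} has a unique strong solution, so the same is true of $(\zeta(\eta),X)$ and $(\zeta,X)$. Thus
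\begin{equation}\label{tv}
\Pb\big(|\hat\zeta-\zeta_{\delta^2}(\eta)|\le c\delta\big)\ge P-C\eta .
\end{equation}

Take $n=\lfloor c^{-1/2}\rfloor$ and $\eta=4ci$, $i=0,\dots,n-1$. By \eqref{S}, outside an event of probability at most $Cn\delta^2c^{-2}$ we have $|D_{\delta^2}(\eta)-\eta\delta e|<c\delta$ for all these $\eta$. The $n$ points $\zeta_{\delta^2}(\eta)$ are then more than $2c\delta$ apart, so at most one of the events in \eqref{tv} occurs. Averaging \eqref{tv} over $i$ gives
\[
P-Ccn\le n^{-1}+Cn\delta^2c^{-2},
\]
which is \eqref{claim}.

\emph{Return to $M$.} Let $K$ be a compact subset of $z^{-1}(J)$. Condition on the past of $Y$ and of the increments of $X$ up to time $-\delta^2$. Then $\hat Y_\eps$ becomes a function of the observations on $[-\delta^2,0]$. If $Y_{-\delta^2}\in K$, the probability that $z(Y)$ leaves $J$ before time $0$ tends to zero uniformly as $\delta\to0$. Since $z$ is Lipschitz near $z^{-1}(\bar J)$, \eqref{claim} gives, for small $c$,
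\begin{equation}\label{K}
\sup_{\hat Y_\eps}\Pb\big(Y_{-\delta^2}\in K,\ |\hat Y_\eps-Y_0|\le c\delta\big)\le C_K\,c^{1/2}+o(1),\qquad\delta\to0 .
\end{equation}
Finitely many such sets $K$ cover $O_k$ up to a set of arbitrarily small measure. Also $\Pb(Y_0\in O_k,\,Y_{-\delta^2}\notin O_k)\to0$. This proves the first assertion.

For the second, use a chart with two blocks, where $z^1$ is a maximal independent family of components of $F_j$. Now $F_{j+1}$, and hence $\sigma^1$, depends only on $z^1$. Therefore $D^1\equiv0$ and $v\equiv0$. So \eqref{claim} and \eqref{K} hold uniformly in $\eps$, with $\delta$ a free parameter. Choose $c$ and then $\delta$ so that the right-hand side of \eqref{K} is less than $\mu(K)/2$, where $\mu(K)>0$. Every estimator then satisfies $\Pb(|\hat Y_\eps-Y_0|>c\delta)\ge\mu(K)/2$ for all $\eps$.
\end{proof}

\section{Maximal accuracy}

Introduce the conditions

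\medskip
$\mathscr C_1$. \emph{The depth $k$ is finite.}

$\mathscr C_2$. \emph{No symmetry is a reflection.}

$\mathscr C_3$. \emph{No nontrivial symmetry $\varphi$ satisfies $\varphi_*b=b$.}

\begin{theorem}\label{T1}
An analytic elliptic system has maximal accuracy if and only if the conditions $\mathscr C_1,\mathscr C_2,\mathscr C_3$ hold. In this case the exact rate is $\eps^{2^{-k}}$.
\end{theorem}
\begin{proof}
\emph{Necessity of $\mathscr C_1$.} If $k=\infty$, the nondecreasing sequence $r_j$ has $r_j=r_{j+1}<d$ for some $j$. The second part of Proposition \ref{P3} applies.

\emph{Necessity of $\mathscr C_2$.} Let $\varphi$ be a reflection at $x$. By Lemma \ref{L2} it extends to an isometric involution of $B=B(x,r)$ which preserves $h$. Its fixed set is a hypersurface $S$ dividing $B$ into two parts.

Suppose that $Y_0$ is $\mathscr H$-measurable. Condition on the past up to time $-1$ and use the Markov property. We find $y\in B\setminus S$ and a measurable map $\Psi$ such that
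\begin{equation}\label{psi}
\omega_1=\Psi(h\circ\omega)
\end{equation}
for almost every path $(\omega_t)_{0\le t\le1}$ of the diffusion started at $y$. By Girsanov's theorem the same holds for the Brownian motion of the metric.

The Brownian paths which stay in $B$ and hit $S$ form a set $E$ of positive probability. Apply $\varphi$ to such a path after its first visit to $S$. By the strong Markov property this transformation preserves the measure on $E$, and it does not change $h\circ\omega$. So \eqref{psi} gives $\omega_1=\varphi(\omega_1)$, that is $\omega_1\in S$, for almost all $\omega\in E$. This is impossible, because $\omega_1$ has a density.

\emph{Lifted diffusions.} From now on let $\mathscr C_1$ hold. Let $\GG_*$ be a component of $\GG$, and let $b_1,b_2$ be the lifts of $b$ to $\GG_*$ by $\pi_1,\pi_2$. A symmetry $\varphi\in\GG_*$ preserves $b$ if and only if $b_1=b_2$ near $\varphi$. By analyticity this means $b_1=b_2$ on $\GG_*$. Denote by $\mathbf Q_i$ the law on $(-\infty,0]$ of the stationary diffusion on $\GG_*$ with generator $\frac12\Delta+b_i$.

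The path $Y$ has a fixed finite number of $\pi_i$-lifts to $\GG_*$, and \emph{a lift chosen uniformly at random has the law $\mathbf Q_i$}. Indeed, given $Y$, its position at any time $t$ is uniform in the fibre over $Y_t$. So this position has the lifted law $\mu$, and after time $t$ the lift is a diffusion with the lifted generator.

\emph{Necessity of $\mathscr C_3$.} Let $\varphi\in\GG_*$ preserve $b$, and let $\xi$ have the law $\mathbf Q_1=\mathbf Q_2$. Then $\pi_1(\xi)$ and $\pi_2(\xi)$ are two copies of $Y$ with the same image under $h$. If the system has maximal accuracy, Lemma \ref{L1} gives $\pi_1(\xi_0)=\pi_2(\xi_0)$ a.s. The law of $\xi_0$ has full support. Hence $\pi_1=\pi_2$ on $\GG_*$, and $\varphi$ is trivial.

\emph{Sufficiency.} Let $Y$ and $\tilde Y$ be copies of the hidden path which have the same image under $h$ and are conditionally independent given this image. By Lemma \ref{L1} it suffices to prove that $Y_0=\tilde Y_0$ a.s.

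We have $F_{k+1}(Y_t)=F_{k+1}(\tilde Y_t)$. By the second part of Lemma \ref{L2}, almost surely $(Y_t,\tilde Y_t)\in(\pi_1,\pi_2)(\GG)$ for all rational $t\le0$. This set is compact, so the inclusion holds for all $t\le0$.

Let $\Sigma$ be the set of points $x$ fixed by a nontrivial symmetry at $x$. By Lemma \ref{L2} it is locally a finite union of fixed sets of isometries. By \eqref{exp}, near a fixed point $x$ such a set is the submanifold $\exp_x\ker(\dd\varphi_x-I)$. Its codimension is not zero, since $\varphi$ is nontrivial, and it is not one, by $\mathscr C_2$. An elliptic diffusion does not hit a submanifold of codimension at least two when it starts outside it \cite{Fri74}. As $\mu(\Sigma)=0$, almost surely $Y_t\notin\Sigma$ for all $t\le0$.

If two symmetries at a point outside $\Sigma$ have the same value there, they coincide. So for each $t$ there is a unique $\xi_t\in\GG$ with
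\[
\pi_1(\xi_t)=Y_t,\qquad \pi_2(\xi_t)=\tilde Y_t .
\]
By uniqueness and the compactness of $\GG$, the path $\xi$ is continuous. It therefore stays in one component. It is both a $\pi_1$-lift of $Y$ and a $\pi_2$-lift of $\tilde Y$.

The trivial symmetries form one component. Let $\GG_*$ be any of the finitely many others. By $\mathscr C_3$ we have $b_1\ne b_2$, so $\mathbf Q_1\ne\mathbf Q_2$. These laws are stationary and ergodic, hence mutually singular. Take a set $E$ of paths with $\mathbf Q_1(E)=1$ and $\mathbf Q_2(E)=0$. Almost surely every $\pi_1$-lift of $Y$ to $\GG_*$ belongs to $E$, and no $\pi_2$-lift of $\tilde Y$ does. So almost surely $\xi$ does not lie in $\GG_*$. Thus $\xi_0$ is trivial, and $Y_0=\tilde Y_0$.

\emph{Rate.} The map $F_k$ has rank $d$ almost everywhere, and $O_k$ has full measure. Propositions \ref{P2} and \ref{P3} give \eqref{up} and \eqref{low}.
\end{proof}

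\begin{remark}
Condition $\mathscr C_1$ is equivalent to $r_d=d$. Indeed, if $r_j=r_{j+1}$, then in the chart used for the second part of Proposition \ref{P3} the functions of $z^1$ are closed under $\Gamma$. So the ranks never increase again.
\end{remark}

\begin{remark}
The rate describes the optimal filter itself. Let $\tilde Y_\eps$ be drawn from the conditional law of $Y_0$ given $X$. Then $|\tilde Y_\eps-Y^\star_\eps|$ has the same law as $|Y_0-Y^\star_\eps|$, so \eqref{up} holds for $\tilde Y_\eps$. The bound \eqref{low} also applies to it, by conditioning on the randomization. Thus the conditional law is spread at exactly the scale $\eps^{2^{-k}}$ around $Y_0$.
\end{remark}

\begin{example}
Let $M=\RR/2\pi\mathbb Z$ and $\dd Y_t=b(Y_t)\,\dd t+\dd V_t$ with analytic $b$. For $h(x)=\cos x$ there is a reflection, so no drift gives maximal accuracy.

Now put $\psi(x)=\cos x+\sin2x$. The identity $\psi(\pm x+a)=\psi(x)+{\rm const}$ forces the plus sign and $a\in2\pi\mathbb Z$. For $h(x)=\psi(2x)$ the only nontrivial symmetries are therefore the germs of $x\mapsto x+\pi$. Maximal accuracy holds if and only if $b$ is not $\pi$-periodic, and the rate is then $\eps^{1/2}$.
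\end{example}

\begin{example}
Consider the same equation on the torus $(\RR/2\pi\mathbb Z)^3$, with the scalar function
\[
h(x)=\psi(x_1)+2\psi(x_2)+3\psi(x_3).
\]
A symmetry is a Euclidean motion preserving $h$. The first harmonics in the three variables have different amplitudes, so its linear part is diagonal. By the property of $\psi$ above, the symmetry is trivial.

Write $\psi_n$ for the $n$-th derivative of $\psi$. The $i$-th column of the Jacobian matrix of $\big(h,\Gamma(h,h),\Gamma(h,\Gamma(h,h))\big)$ is
\[
i\,\psi_1\cdot\big(1,\ 2i\,\psi_2,\ 2i^2(2\psi_2^2+\psi_1\psi_3)\big)^\top\quad\text{at }x_i,\qquad i=1,2,3 .
\]
The three entries in brackets are trigonometric polynomials of degrees $0,2,4$, so they are linearly independent. Hence each column ranges over a set spanning $\RR^3$, and the determinant is not identically zero. As $r_2\le n_2=2$, the depth is $3$. For every analytic drift the whole state is recovered, at the exact rate $\eps^{1/8}$.
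\end{example}

\section{Generic systems}

Analyticity is not assumed in this section. As in \cite{SYC91}, ``almost every'' refers to Lebesgue measure on a finite-dimensional space of perturbations. Let $\mathscr P$ be the space of polynomials on $\RR^q$ of degree at most $4d+3$. By Hermite interpolation, its elements realize arbitrary jets of order $2d+1$ at any two distinct points of $M$.

For a scalar function $h$ put
\[
g_0=h,\qquad g_{j+1}=\Gamma(h,g_j),\qquad G=(g_0,\dots,g_{2d}).
\]
These functions are components of $F_{2d+1}$. They replace the delay coordinates of Takens. By Proposition \ref{P1}, the vector $G(Y_t)$ can be estimated without knowledge of the model.

\begin{theorem}\label{T2}
Suppose that at each point at least one of the fields $A_1,\dots,A_m$ is nonzero. Let $h^\circ:M\to\RR$ be smooth and $h=h^\circ+\theta$. For almost every $\theta\in\mathscr P$ the following holds.
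\begin{enumerate}
\item The map $G$ is an injective immersion on the open set $\{g_1>0\}$, and this set has $\mu$-measure one.
\item Almost surely the path of $h(Y)$ on any interval determines the path of $Y$ on that interval.
\item The system has maximal accuracy, and \eqref{up} holds with $\delta_\eps=\eps^{2^{-2d-1}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
In a chart let $a$ be the diffusion matrix and $\xi=a\nabla h$. Then $g_1=\xi\cdot\nabla h$ and $g_{j+1}=\xi\cdot\nabla g_j$. By induction, for any vector $v$,
\begin{align*}
g_j&=2D^jh(\xi,\dots,\xi)+\dots\qquad(j\ge2),\\
\partial_vg_j&=2D^{j+1}h(\xi,\dots,\xi,v)+\dots\qquad(j\ge1),
\end{align*}
where the omitted terms contain only derivatives of $h$ of lower order.

Let $g_1(x)>0$ and $v\ne0$. Then $\xi\ne0$, and the derivative of $g_1(x)$ with respect to $\nabla h(x)$ is $2\xi$. Symmetric products of nonzero vectors are nonzero. Hence the maps from the jet of $h$ at $x$ to $G(x)$ and to $\partial_vG(x)$ have block triangular differentials with nonzero diagonal blocks, and both are submersions.

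We can vary the jet of $\theta$ at $x$ while fixing its jet at another point $y$. Therefore the sets
\begin{align*}
&\{(\theta,x,y):x\ne y,\ g_1(x)>0,\ G(x)=G(y)\},\\
&\{(\theta,x,v):v\in T_xM,\ |v|=1,\ g_1(x)>0,\ \partial_vG(x)=0\}
\end{align*}
are submanifolds of codimension $2d+1$. Their dimensions are less than $\dim\mathscr P$, so their projections to $\mathscr P$ are null sets.

For fixed $x$ we have $a(x)\ne0$, so $g_1(x)$ is a nonzero polynomial in $\theta$. By Fubini's theorem $\mu(g_1=0)=0$ for almost every $\theta$. This proves the first assertion.

The path of $h(Y)$ on an interval determines that of $G(Y)$. Hence it determines $Y_t$ at rational times, and by continuity at all times. The last assertion follows from Lemma \ref{L1} and Proposition \ref{P2}.
\end{proof}

In the elliptic case the best rate can be found. With $n_j$ from \eqref{nj}, put
\[
\kappa=\kappa(d,p)=\min\{j:n_j\ge d\}.
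\]
Fix an elliptic form $\Gamma^\circ$ and a smooth function $h^\circ:M\to\RR^p$. Let $x_1,\dots,x_q$ be the coordinates of $\RR^q$, and consider the perturbations
\begin{equation}\label{pert}
h=h^\circ+\theta,\qquad \Gamma(f,\tilde f)=\Gamma^\circ(f,\tilde f)+\sum_{i,l=1}^q\chi_{il}\,\Gamma^\circ(f,x_i)\,\Gamma^\circ(\tilde f,x_l).
\end{equation}
Here $\theta\in\mathscr P^p$, and $\chi$ is a symmetric matrix with entries in $\mathscr P$.

\begin{theorem}\label{T3}
\begin{enumerate}
\item For every smooth elliptic system there is $c>0$ such that
\[
\liminf_{\eps\to0}\ \inf_{\hat Y_\eps}\Pb\big(|\hat Y_\eps-Y_0|>c\,\eps^{2^{-\kappa}}\big)>0 .
\]
\item For almost every $(\theta,\chi)$ for which $\Gamma$ in \eqref{pert} is elliptic, and for every smooth drift, the system has maximal accuracy with the exact rate $\eps^{2^{-\kappa}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The rank of a smooth map is locally constant on an open dense set, and $F_j$ has fewer than $d$ components for $j<\kappa$. So $O_\kappa$ is open and dense, and $\mu(O_\kappa)>0$. It remains to apply Proposition \ref{P3}.

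2. Choose a set $S$ of $d$ words with $T_{\kappa-1}\subset S\subset T_\kappa$. Fix $x\in M$ and a chart $(z_\lambda)_{\lambda\in S}$ near $x$, with coordinates indexed by these words. The Jacobian determinant of $(h_\lambda)_{\lambda\in S}$ at $x$ is a polynomial in the jets of $h$ and $\Gamma$ of order $\kappa\le d$. Hence it is a polynomial in $(\theta,\chi)$.

To see that this polynomial is nonzero, we may use any $(\theta,\chi)$, whether or not $\Gamma$ is elliptic. The vector fields $\Gamma^\circ(\cdot,x_i)$ span the tangent spaces, so \eqref{pert} realizes all jets of order $\kappa$ at $x$. Take the jets of
\[
h_i=z_i\quad(i\in T_1\cap S),\qquad
\Gamma(z_\lambda,z_\nu)=\begin{cases}z_{[\lambda,\nu]},&[\lambda,\nu]\in S,\\0,&\text{otherwise.}\end{cases}
\]
If $[\lambda,\nu]\in S$, then $\lambda,\nu\in T_{\kappa-1}\subset S$. So for these data induction gives $h_\lambda=z_\lambda$ for all $\lambda\in S$, and the determinant equals one.

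By Fubini's theorem, for almost every $(\theta,\chi)$ the determinant is nonzero at almost every $x$. At such a point $F_\kappa$ has rank $d$, and $F_j$ has locally constant rank $n_j<d$ for $j<\kappa$. Thus $O_\kappa$ has full measure.

For each admissible $\chi$, Theorem \ref{T2} applied to $h_1$ gives maximal accuracy for almost every $\theta$. The exceptional sets do not depend on the drift, because $\mu$ is equivalent to the volume. Propositions \ref{P2} and \ref{P3} complete the proof.
\end{proof}

For $p=1$ the sequence $n_j$ is $1,2,4,11,67,2279,\dots$, which gives the table in the introduction. For fixed $p$, the number $\ln n_j$ is of order $2^j$, so $2^{-\kappa}$ is of order $1/\ln d$. In particular every exponent $2^{-k}$ occurs.

\section{Discussion}

The three conditions of Theorem \ref{T1} correspond to three ways of losing the state. If $\mathscr C_1$ fails, some direction of the noise is seen by none of the iterated quadratic variations. If $\mathscr C_2$ fails, the observer cannot tell on which side the path leaves the fixed hypersurface of a reflection. If $\mathscr C_3$ fails, two different copies of the hidden process produce the same output forever. The drift matters only in the last case, and it has no influence on the exponent.

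The rates were obtained in probability. The mean square error may be larger, because of the points where $F_k$ loses rank or injectivity, and we did not calculate limit laws or constants. Proposition \ref{P1} and Theorem \ref{T2} allow degenerate noise, but the criterion and the lower bound use ellipticity. A criterion for degenerate systems would have to contain a nonlinear form of the minimum phase condition of \cite{KS72}, and it remains open.

\begin{thebibliography}{99}
\bibitem{ATW06} Arnaudon, M., Thalmaier, A., Wang, F.-Y. (2006) Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130, 223--233.
\bibitem{BHLS08} Barndorff-Nielsen, O.E., Hansen, P.R., Lunde, A., Shephard, N. (2008) Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. \emph{Econometrica} 76, 1481--1536.
\bibitem{BZ76} Bobrovsky, B.Z., Zakai, M. (1976) A lower bound on the estimation error for certain diffusion processes. \emph{IEEE Trans. Inform. Theory} 22, 45--52.
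\bibitem{FP89} Fleming, W.H., Pardoux, E. (1989) Piecewise monotone filtering with small observation noise. \emph{SIAM J. Control Optim.} 27, 1156--1181.
\bibitem{Fri74} Friedman, A. (1974) Nonattainability of a set by a diffusion process. \emph{Trans. Amer. Math. Soc.} 197, 245--271.
\bibitem{GJ01} Gloter, A., Jacod, J. (2001) Diffusions with measurement errors. I. Local asymptotic normality. \emph{ESAIM Probab. Stat.} 5, 225--242.
\bibitem{Hof02} Hoffmann, M. (2002) Rate of convergence for parametric estimation in a stochastic volatility model. \emph{Stochastic Process. Appl.} 97, 147--170.
\bibitem{JL97} Joannides, M., LeGland, F. (1997) Nonlinear filtering with continuous time perfect observations and noninformative quadratic variation. \emph{Proc. 36th IEEE Conf. Decision and Control}.
\bibitem{Kut20} Kutoyants, Yu.A. (2020) Volatility estimation of hidden Markov processes and adaptive filtration. arXiv preprint.
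\bibitem{KS72} Kwakernaak, H., Sivan, R. (1972) The maximally achievable accuracy of linear optimal regulators and linear optimal filters. \emph{IEEE Trans. Automat. Control} 17, 79--86.
\bibitem{Leh13} Lehec, J. (2013) Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 885--899.
\bibitem{MSH10} Munk, A., Schmidt-Hieber, J. (2010) Lower bounds for volatility estimation in microstructure noise models. arXiv:1002.3045.
\bibitem{Pic86} Picard, J. (1986) Nonlinear filtering of one-dimensional diffusions in the case of a high signal-to-noise ratio. \emph{SIAM J. Appl. Math.} 46, 1098--1125.
\bibitem{Pic91} Picard, J. (1991) Efficiency of the extended Kalman filter for nonlinear systems with small noise. \emph{SIAM J. Appl. Math.} 51, 843--885.
\bibitem{Pic93} Picard, J. (1993) Estimation of the quadratic variation of nearly observed semimartingales with application to filtering. \emph{SIAM J. Control Optim.} 31, 494--517.
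\bibitem{SYC91} Sauer, T., Yorke, J.A., Casdagli, M. (1991) Embedology. \emph{J. Statist. Phys.} 65, 579--616.
\bibitem{SBDH03} Stark, J., Broomhead, D.S., Davies, M.E., Huke, J. (2003) Delay embeddings for forced systems. II. Stochastic forcing. \emph{J. Nonlinear Sci.} 13, 519--577.
\bibitem{Tak81} Takens, F. (1981) Detecting strange attractors in turbulence. \emph{Lecture Notes in Math.} 898, Springer, 366--381.
\bibitem{vH09} van Handel, R. (2009) When do nonlinear filters achieve maximal accuracy? \emph{SIAM J. Control Optim.} 48, 3151--3168.
\bibitem{Vet15} Vetter, M. (2015) Estimation of integrated volatility of volatility with applications to goodness-of-fit testing. \emph{Bernoulli} 21, 2393--2418.
\bibitem{ZD88} Zeitouni, O., Dembo, A. (1988) On the maximal achievable accuracy in nonlinear filtering problems. \emph{IEEE Trans. Automat. Control} 33, 965--967.
\end{thebibliography}

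\end{document}
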